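# A short proof that decisive MDPs can be approximated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertrand, Bouyer, Brihaye, Fournier and Vandenhove proved that, in a decisive countable Markov decision process (MDP) with finitely many actions per state, finite-horizon lower and upper bounds converge to the optimal reachability probability. We prove this theorem in full by passing to the limit in a single one-step inequality. The only analytic tool is dominated convergence for series. We also give short proofs of its two principal applications, to lossy channel systems and to partially observable MDPs (POMDPs). The POMDP proof uses neither beliefs nor decisiveness, and it gives an explicit geometric rate.

## 1. Previous results and what is new

Abdulla, Ben Henda and Mayr [2] introduced decisive Markov chains and showed that the path-enumeration method of Iyer and Narasimha [3] converges on them. Bertrand et al. [1, Theorem 5.1] extended this to countable MDPs with finitely many actions per state, for both infimum and supremum reachability. This is their main theorem. From it they derived algorithms that approximate the infimum reachability probability in nondeterministic probabilistic lossy channel systems (NPLCSs) and in POMDPs.

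The difficulty is uniformity. Decisiveness says that each pure positional scheduler eventually settles the outcome. Convergence requires one horizon that works for all schedulers, including randomised and history-dependent ones.

The simplest proof we know in the literature is that of [1, Section 4 and Appendices A–C]. It obtains uniformity in four steps:

1. It constructs an optimal pure scheduler for every finite horizon.
2. It extracts a limit scheduler by a diagonal argument, truncating the possibly infinite probabilistic branching at each depth. This lets it exchange a limit with a supremum.
3. It replaces that scheduler by a positional one, using the existence theorem for optimal stationary policies [5, Theorem 7.3.6]. Step 1 also uses this theorem.
4. It transfers decisiveness to an auxiliary collapsed MDP.

One could shorten this by quoting a second theorem of negative dynamic programming, the convergence of value iteration for finite action sets [4, 5]. That would only move the work into the quoted theorems.

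**What is new.**

- **The main theorem (Section 2).** Our proof uses none of the four steps and quotes no theorem about MDPs. It defines the required positional scheduler directly. It does not even need the Bellman equation, only the easy inequality obtained by conditioning on the first step.
- **POMDPs (Section 4).** The proof in [1] modifies the belief MDP according to the desired precision and proves the modification decisive using a lemma of [6]. It then bounds the resulting change in value, computes the almost-surely safe belief supports, and reruns the proof of the main theorem. We replace all of this by one comparison of two policies. The conclusion is stronger: the ordinary finite-horizon values converge geometrically, at an explicit rate. No rate is stated in [1], and we know of no earlier statement of this bound for unrestricted POMDPs. Explicit horizons for other objectives are known for the subclass of revealing POMDPs [7].

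Section 3 derives the NPLCS algorithm for completeness.

**Credit and scope.** Bounding the error by the probability of being undecided comes from [1–3]. Acting greedily with respect to a limit of finite-horizon values is a classical device of negative dynamic programming [4, 5]. Our contribution in Section 2 is to observe that a one-sided form of it suffices for the entire convergence proof. We do not revisit the separate results of [1] on non-fleeing MDPs and on undecidability.

## 2. The main theorem

### Definitions

An MDP has a countable state set $S$. Each state $s$ has a nonempty **finite** set $A(s)$ of actions. Each $a\in A(s)$ gives a probability distribution $P(s,a,\cdot)$ on $S$, whose support may be infinite.

A *scheduler* $\pi$ chooses actions, possibly at random and depending on the whole history. It is *pure positional* if it always plays a fixed action $\sigma(s)$ in state $s$. We write $X_0,X_1,\dots$ for the successive states, and $\mathbb P^\pi_s$ for the law of the process started at $s$.

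Fix an absorbing target $g\in S$ and $\mathrm{opt}\in\{\inf,\sup\}$. Put
$$
v(s)=\operatorname*{opt}_\pi\ \mathbb P^\pi_s(\text{reach } g),\qquad Z=\{s:v(s)=0\},\qquad T=Z\cup\{g\}.
$$
Let $\tau\in\mathbb N\cup\{\infty\}$ be the first time the process is in $T$. The MDP is *opt-decisive from $s_0$* if $\mathbb P^\sigma_{s_0}(\tau=\infty)=0$ for every pure positional $\sigma$.

With $G_n=\{\tau\le n,\ X_\tau=g\}$, define
$$
p_n^-(s)=\operatorname*{opt}_\pi\ \mathbb P^\pi_s(G_n),\qquad
p_n^+(s)=\operatorname*{opt}_\pi\ \mathbb P^\pi_s\big(G_n\cup\{\tau>n\}\big).
$$
These are exactly the bounds of the unfolding scheme of [1]. There, $Z$ is first merged into a sink. This makes no difference, since both events are settled as soon as the process enters $T$.

**Theorem 1.**

(a) The sequence $p_n^-$ is nondecreasing, the sequence $p_n^+$ is nonincreasing, and $p_n^-\le v\le p_n^+$.

(b) There is a pure positional scheduler $\sigma$ such that, for every state $s$,
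$$
\lim_{n\to\infty}\big(p_n^+(s)-p_n^-(s)\big)\le \mathbb P^\sigma_s(\tau=\infty).
$$

In particular, if the MDP is opt-decisive from $s_0$, then $p_n^-(s_0)$ and $p_n^+(s_0)$ both converge to $v(s_0)$.

The last sentence is the main theorem of [1]. Part (a) is routine, and part (b) carries the content.

**Proof of (a).** The events $G_n$ increase and imply that $g$ is reached. This gives the claims about $p_n^-$.

The event $E_n=G_n\cup\{\tau>n\}$ is the complement of $\{\tau\le n,\ X_\tau\in Z\}$. So $E_n$ decreases, and hence so does $p_n^+$. Moreover,
$$
\mathbb P^\pi_s(\text{reach }g)\le \mathbb P^\pi_s(E_n)+\mathbb P^\pi_s(\text{enter }Z\text{, then reach }g).
$$
If $\mathrm{opt}=\sup$, the last term is $0$ by the definition of $Z$. If $\mathrm{opt}=\inf$, the definition of $Z$ lets us make the last term at most any given $\eta>0$ by changing $\pi$ from its first visit to $Z$ onward. This change does not affect $\mathbb P^\pi_s(E_n)$. In both cases $v\le p_n^+$.

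**Proof of (b).** Let
$$
h_n(s)=\sup_\pi\ \mathbb P^\pi_s(\tau>n).
$$
Every $\pi$ satisfies $\mathbb P^\pi_s(E_n)\le\mathbb P^\pi_s(G_n)+h_n(s)$, so $p_n^+-p_n^-\le h_n$. The functions $h_n$ decrease to a limit $h:S\to[0,1]$, which vanishes on $T$.

Let $s\notin T$. After a first action and a first successor $t$, what remains of any scheduler is a scheduler started at $t$. Therefore
$$
h_{n+1}(s)\le\max_{a\in A(s)}\sum_t P(s,a,t)\,h_n(t).
$$
Let $n\to\infty$. The limit passes through the maximum because $A(s)$ is finite, and through the sum by dominated convergence. So some action $\sigma(s)\in A(s)$ satisfies
$$
h(s)\le\sum_t P(s,\sigma(s),t)\,h(t). \tag{1}
$$
Define $\sigma$ arbitrarily on $T$.

We claim that $h(s)\le\mathbb P^\sigma_s(\tau>n)$ for all $s$ and $n$. This is clear if $s\in T$ or $n=0$. For $s\notin T$, inequality (1) and induction on $n$ give
$$
h(s)\le\sum_tP(s,\sigma(s),t)\,\mathbb P^\sigma_t(\tau>n)=\mathbb P^\sigma_s(\tau>n+1).
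$$
Letting $n\to\infty$ in the claim gives $h(s)\le\mathbb P^\sigma_s(\tau=\infty)$. ∎

**Remark.** The second, "sliced" scheme of [1] keeps only the states reachable within $n$ steps. Leaving this set counts as failure for its lower bound and as success for its upper bound. No run leaves the set during its first $n$ steps, so both bounds lie in $[p_n^-(s_0),p_n^+(s_0)]$. Hence that scheme converges under the same hypotheses.

## 3. Lossy channel systems

An NPLCS has finitely many control states, finitely many FIFO channels over a finite alphabet, and finitely many rules. A rule moves between control states and either sends one message, receives one message from the head of a channel, or leaves the channels unchanged. A *configuration* consists of a control state and the channel contents.

In configuration $s$, the scheduler picks an enabled rule $\rho$, which produces a configuration $\rho(s)$. Each message is then lost independently with a fixed rational probability $\lambda\in(0,1)$. The set $F$ of configurations with the target control state is merged into the absorbing state $g$. Any other configuration with no enabled rule is *deadlocked* and moves to a non-target sink.

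**Corollary 2** ([1]). Given an NPLCS, an initial configuration and a rational $\varepsilon>0$, one can compute the infimum probability of reaching $g$ to within $\varepsilon$.

The proof uses two ideas of Baier, Bertrand and Schnoebelen [8]: losses keep bringing the channels back to short contents, and $Z$ can be computed by a fixed-point iteration. It also uses Higman's lemma [9] in the following form. Let ${\uparrow}D$ be the set of configurations that can become a member of $D$ by losing zero or more messages. Then every increasing sequence of sets of the form ${\uparrow}D$ is eventually constant.

**Proof.** Take $\mathrm{opt}=\inf$.

*Decisiveness.* Fix a pure positional scheduler, so that $(X_n)$ is a countable Markov chain. Let $L_n$ be the number of messages at time $n$, taken to be $0$ in $g$ and in the sink. Since
$$
\mathbb E L_{n+1}\le(1-\lambda)(\mathbb E L_n+1),
$$
these expectations are bounded. By Fatou's lemma, $\liminf L_n<\infty$ almost surely. Only finitely many states have at most a given number of messages, so almost surely some state is visited infinitely often.

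A state $s\notin T$ leads to the absorbing state $g$ with probability at least $v(s)>0$, so it is transient. Hence $T$ is reached almost surely.

*Computing $Z$.* Put $D_0=F$ and
$$
D_{j+1}=F\cup\{s\text{ not deadlocked}:\ \rho(s)\in{\uparrow}D_j\text{ for every rule }\rho\text{ enabled at }s\}.
$$
These sets increase. With configurations written as words, they are effectively regular, because Boolean operations, upward closure and preimages under rules all preserve effective regularity. By Higman's lemma the sets ${\uparrow}D_j$ stabilise. So the iteration reaches a fixed point $D$, which we can compute.

Conditioning on the first step gives $v(s)\ge\min_a\sum_tP(s,a,t)v(t)$. By induction on $j$, it follows that $v>0$ on each $D_j$. A configuration outside $D$ is either deadlocked or has a rule whose outcomes all lie outside $D$, so from there $g$ can be avoided forever. Thus $Z$ consists of the sink and the configurations outside $D$.

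*The algorithm.* The depth-$n$ unfolding is a finite tree with rational probabilities, and membership in $Z$ is decidable. So $p_n^\pm(s_0)$ can be computed by backward induction. Increase $n$ until the two numbers differ by at most $\varepsilon$, and output either one. By Theorem 1, this terminates and is correct. ∎

## 4. POMDPs

A POMDP has finite sets $Q$, $A$ and $O$ of states, actions and signals. In state $q$, action $a$ produces signal $o$ and next state $q'$ with probability $\delta(q,a,o,q')$. A *policy* chooses each action, possibly at random, from the *observed history*, that is, the past actions and signals. It is *pure* if it does not randomise.

Fix an initial state and an absorbing target $g$. Define
$$
r=\inf_\pi\mathbb P^\pi(\text{reach }g),\qquad r_n=\inf_\pi\mathbb P^\pi(X_n=g).
$$
Clearly $r_n\le r$. In [1], $r$ is expressed through the standard equivalent belief-MDP formulation.

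Over a finite horizon there are finitely many pure policies. Every policy is a mixture of them, as one sees by drawing in advance its action for each observed history. So $r_n$ is attained by a pure policy, and it is computable when $\delta$ is rational.

Let $p$ be the least positive value of $\delta$, and set
$$
N=2^{|Q|},\qquad c=p^N.
$$

**Theorem 3.** For every $n\ge0$,
$$
r-r_{n+N}\le(1-c)\,(r-r_n).
$$
Consequently, $0\le r-r_{kN}\le(1-c)^k\,r$ for every $k\ge1$.

This contains the POMDP theorem of [1]. Given rational $\delta$ and $\varepsilon\in(0,1)$, choose $k$ with $(1-c)^k\le\varepsilon$ and output $r_{kN}$. Any $k\ge c^{-1}\ln(1/\varepsilon)$ will do. The error is at most $\varepsilon r$, so the guarantee is relative as well as additive.

We need one standard fact, proved by the subset construction for games of imperfect information [10]; compare [6].

**Lemma 4.** Let $B\subseteq Q$. Suppose one pure policy avoids $g$ up to time $N$ from every state of $B$. Then one pure policy avoids $g$ forever from every state of $B$.

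**Proof.** Let $W_j$ be the family of sets $B$, including the empty set, for which one pure policy avoids $g$ at times $0,\dots,j$ from every state of $B$. Write
$$
B_{a,o}=\{q':\delta(q,a,o,q')>0\text{ for some }q\in B\}.
$$
Then $B\in W_{j+1}$ if and only if $g\notin B$ and some action $a$ has $B_{a,o}\in W_j$ for all $o$. So the decreasing sequence $(W_j)$ is constant as soon as two consecutive terms agree. Since $|W_0|\le N$, we have $W_N=W_{N+1}$.

Starting from $B\in W_N$, we can therefore play an action $a$ with $B_{a,o}\in W_N$ for all $o$. On seeing signal $o$, we replace $B$ by $B_{a,o}$ and repeat. The current set always contains the current state and never contains $g$. ∎

**Proof of Theorem 3.** Let $\pi$ be a pure policy attaining $r_{n+N}$, and let $Y$ be the observed history at time $n$. For each possible value $y$ of $Y$, let $\pi_y$ be the continuation of $\pi$ after $y$. Let $B_y$ be the set of states from which $\pi_y$ surely avoids $g$ up to time $N$. In particular $g\notin B_y$. Put
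$$
\alpha=\mathbb P^\pi(X_n=g),\qquad \beta=\mathbb P^\pi(X_n\notin B_Y).
$$

By definition, $\alpha\ge r_n$.

Next, $\beta\ge r$. To see this, follow $\pi$ for $n$ steps and then switch to the policy that Lemma 4 provides for $B_Y$. This is a valid policy because $Y$ is observed. It reaches $g$ only if $X_n\notin B_Y$.

Finally, from any state $q\notin B_y$, the policy $\pi_y$ has a path of positive probability that reaches $g$ within $N$ steps. Since $\pi_y$ is pure, this path has probability at least $p^N=c$. The event $\{X_n\notin B_Y,\ X_n\ne g\}$ has probability $\beta-\alpha$. Conditioning on $(Y,X_n)$ therefore gives
$$
r_{n+N}\ \ge\ \alpha+c(\beta-\alpha)\ =\ (1-c)\alpha+c\beta\ \ge\ (1-c)\,r_n+c\,r.
$$
This is the first inequality of the theorem. The second follows by iterating it from $r-r_0\le r$. ∎

The idea of switching to a policy that is safe for a subset of the possible states is from [1], where the subset is chosen by thresholding the belief. Here it is read off the optimal finite-horizon policy, which makes beliefs and thresholds unnecessary. The final recurrence is similar in spirit to the value-iteration estimates of Lincoln and Rantzer [11].
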